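\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\thtp}{\Theta_2^p}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cout}{\operatorname{out}}
\newcommand{\cin}{\operatorname{in}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Med}{\operatorname{Med}}

\title{Determining a Slater Winner is Complete for Parallel Access to NP\\
for Every Euclidean Electorate without a Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Slater rule when voters and candidates are points and each voter
ranks the candidates by distance. For unrestricted rankings, Lampis proved that
recognizing a Slater winner is $\thtp$-complete with seven voters, and Madarasi
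lowered this number to three. In the plane, NP-hardness was known for a number
of voters that grows with the instance.

We settle the complexity for every fixed placement of voters in Euclidean
space. If the voters have a median in all directions, the problem is in P.
Otherwise it is $\thtp$-complete. In particular, any three non-collinear voters
in the plane suffice for hardness. We also settle the case of $k$ voters in
$\ell_p^d$: the problem is in P if $d=1$, if $k\le2$, or if there are four
voters in the Euclidean plane, and it is $\thtp$-complete in all other cases.
Both classifications hold for the Kemeny rule as well.
\end{abstract}

\section{Introduction}

Pairwise majority votes need not be consistent with any ranking of the
candidates. The Slater rule responds by choosing a ranking that contradicts as
few of these votes as possible, and electing its top candidate. The Kemeny rule
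does the same, but charges for each contradicted vote its margin. Winners under
either rule can be recognized in $\thtp$, the class of problems solvable in
polynomial time with parallel queries to an NP oracle \cite{HSV,Hudry}.

For the Kemeny rule this upper bound was shown to be tight by Hemaspaandra,
Spakowski and Vogel \cite{HSV}. For the Slater rule it was shown to be tight by
Lampis \cite{Lampis}, whose proof builds on Conitzer \cite{Conitzer} and
Bachmeier et al.\ \cite{Bachmeier} and needs only seven voters. Recently Peters
\cite{Peters} and Madarasi \cite{Madarasi} independently proved that the
underlying optimization problem is NP-hard for three voters. Madarasi also
proved that both winner problems are $\thtp$-complete for three voters, even if
every pair of candidates is split two to one. Two voters cannot produce a
cycle, so the number of voters cannot be lowered further.

The next question is how much structure the voters' preferences can have before
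the hardness disappears. A standard model of structured preferences is the
spatial one, where voters and candidates are points of $\R^d$ and voters prefer
closer candidates. On a line both rules are easy. Escoffier, Spanjaard and
Tydrichov\'a \cite{EST} showed that computing an optimal ranking is NP-hard in
the plane under the norms $\ell_1$, $\ell_2$ and $\ell_\infty$, and conjectured
that this holds for the other $\ell_p$ norms. Their constructions introduce two
voters for each arc of a digraph. To our knowledge, no hardness result was
known for a bounded number of voters in the plane.

Our main result, Theorem~\ref{thm:main}, fixes both the number of Euclidean
voters and their positions, so that the input consists of the candidates alone.
Call a point a \emph{total median}, or a median in all directions, if it lies
in the convex hull of every strict majority of the voters. Such a point makes
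the majority relation acyclic \cite{DDH}, and then both rules are easy. It
exists only under special conditions \cite{Plott}, and in its absence majority
cycles are widespread \cite{McKelvey,Schofield}. We prove that a total median
is the only source of tractability: \emph{for every electorate without one,
both winner problems are $\thtp$-complete}. For example, Madarasi's theorem on
winners remains true when the three voters are the corners of any fixed
triangle. The resulting tournaments can even be split into two transitive
subtournaments (Corollary~\ref{cor:three}).

We then turn to other norms. Theorem~\ref{thm:norms} determines the complexity
for every number $k$ of voters, every dimension $d$, and every $\ell_p$ norm
with $p$ rational or infinite. Apart from the cases $d=1$ and $k\le2$, there is
exactly one easy case, namely four voters in the Euclidean plane. Three or five
voters in that plane give a $\thtp$-complete problem, and so do four voters in
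any other $\ell_p$ plane. In particular, the conjecture of \cite{EST} holds
already for three voters. For non-Euclidean norms we classify only by the
number of voters, and we leave open the classification by their positions.

Both theorems come from one reduction to a family of digraphs that we call
rings. Like the reductions of \cite{Conitzer,Lampis,Madarasi,Peters}, it uses
heavy modules to store an assignment and light vertices to test it. In the
three-voter reduction of Peters, a light vertex chooses between two almost
equally good positions, and ours do the same. The difficulty here is that we
cannot design the voters. Their margins may be unequal, and there may be many
ties. Rings ask only for a short cycle of points in which each step can be
swung by one voter position. We pass information repeatedly around this cycle,
in a manner reminiscent of the pattern matching reduction of Jel\'inek and
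Kyn\v{c}l \cite{JK}.

\section{Definitions and Preliminaries}

The \emph{margin} $M(x,y)$ is the number of voters who prefer $x$ to $y$ minus
the number who prefer $y$ to $x$. Put $w(x,y)=\varphi(M(x,y))$, where $\varphi$
is the sign function for the Slater rule and the identity for the Kemeny rule.
We view any antisymmetric function $w$ as a digraph, with an arc $x\to y$ of
weight $w(x,y)$ whenever this number is positive. The \emph{cost} of an
ordering of the vertices is the total weight of its backward arcs. A
\emph{winner} is a vertex that comes first in some ordering of minimum cost.
(In \cite{Lampis} both arcs and orderings are reversed.) In an acyclic digraph
the winners are exactly the vertices with no incoming arc.

In a spatial election, candidates and voters are rational points of $\R^d$, and
several voters may share a location. As usual, rankings are strict: \emph{no
voter is equidistant from two candidates}. The dimension $d$ and the exponent
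$p$ of the norm are fixed, with $p\ge1$ rational or $p=\infty$. Comparing two
distances then amounts to deciding a sentence of fixed size over the reals, so
the rankings can be computed in polynomial time.

It will be convenient to give each vertex $x$ a positive \emph{mass} $\mu(x)$,
in which case the arc $x\to y$ weighs $\mu(x)\mu(y)w(x,y)$. Masses can be
simulated by modules. This is a form of a lemma of Conitzer \cite{Conitzer},
and the sampling argument below also appears in \cite{Peters}.

\begin{lemma}\label{lem:mass}
Suppose the masses are integers. Replace each vertex $x$ by $\mu(x)$ copies
that inherit its weights towards the other vertices, such that every arc
between two copies of $x$ goes from the earlier copy to the later one. Then $x$
is a winner of the digraph with masses if and only if its first copy is a
winner of the new digraph.
\end{lemma}

\begin{proof}
Listing the copies of each vertex consecutively turns an old ordering into a
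new one of the same cost. Conversely, given a new ordering, keep one copy of
each vertex, chosen uniformly and independently. The expected cost of the
resulting old ordering is at most the cost of the new one. So the two optima
are equal, and if the new ordering is optimal, then every choice of copies
gives an optimal old ordering. Both implications follow.
\end{proof}

\subsection{Complexity}

Membership in $\thtp$ is standard for all our problems. For every possible cost
we ask, in parallel, whether some ordering achieves it, and whether some
ordering that starts with the given candidate does. For hardness we use the
following theorem of \cite{HSV}: it is $\thtp$-complete to decide, given a
graph and a vertex, whether some minimum vertex cover contains that vertex.

We need a planar version of this problem. A \emph{layered instance} is a
function
\[
F(x)=\sum_v c_vx_v+\sum_{uv\in E}c_{uv}x_ux_v
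\]
of $0/1$ variables, with integer coefficients written in unary. The variables
are partitioned into layers $V_0=\{v^*\},V_1,V_2,\ldots$, each ordered from
left to right. Every edge of $E$ joins two consecutive layers, no two edges
cross, and there is an edge between any two consecutive layers.

\begin{lemma}\label{lem:start}
Given a layered instance in which all minimizers agree on $x_{v^*}$, it is
$\thtp$-hard to decide whether this common value is $1$.
\end{lemma}

\begin{proof}
Given a graph and a vertex $v^*$, the minimizers of
$F_0=\sum_vx_v+2\sum_{uv}(1-x_u)(1-x_v)$ are the minimum vertex covers. If one
of them contains $v^*$, then all minimizers of $2F_0-x_{v^*}$ have $x_{v^*}=1$.
Otherwise none of them does.

We may enforce a constraint on new variables by adding a nonnegative integer
penalty that vanishes exactly when the constraint holds. It suffices to
multiply the penalty by a number exceeding the sum of the absolute values of
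the other coefficients. In particular, using the penalty $(x-y)^2$, we may
subdivide an edge: its term moves to the last piece, and the other pieces
enforce equality.

Draw the graph in the plane with straight edges in general position. We remove
crossings with the classical crossover made of three parity gates
\cite{McColl}. Subdivide the two edges around a crossing, so that it is
surrounded by variables $a,b,a',b'$ in this cyclic order. Replace the crossing
pieces $aa'$ and $bb'$ by a central variable $c$ and the penalty
\[
(a+b+c-2h_1)^2+(b+a'+c-2h_2)^2+(a'+b'+c-2h_3)^2,
\]
where each new variable $h_i$ is drawn inside the triangle formed by the other
three variables of its term. This gadget is planar. For suitable
$c,h_1,h_2,h_3$ its penalty vanishes if and only if $a'=a$ and $b'=b$.

We now have a planar graph. Triangulate it, choose an outer face containing
$v^*$, and compute a straight-line drawing \cite{FPP}. Since $v^*$ is a corner
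of the outer triangle, we can choose the vertical direction so that $v^*$ is
highest and all heights are distinct. Discard the added edges. Draw a
horizontal line through every vertex, and subdivide edges where they cross
these lines. The lines are the layers. If two consecutive layers have no edge
between them, add one with coefficient $0$. We have used a constant number of
rounds of penalties, so all coefficients are polynomially bounded.
\end{proof}

\section{Reduction to Slater on Rings}\label{sec:rings}

A \emph{type} consists of a number $r\in\{3,4\}$ and, for each $j\in\Z_r$,
integers $\alpha_j>0$, $\beta_j\ge0$, $\gamma_j\ge0$ and $\sigma_j$. In a
\emph{ring} of this type, each vertex $x$ has a color in $\Z_r$ and two
coordinates $\cout(x)$ and $\cin(x)$. All coordinates are distinct, and the
weights are as follows.
\begin{enumerate}
\item If $x$ has color $j$ and $y$ has color $j+1$, then $w(x,y)=\alpha_j$ if
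$\cout(x)<\cin(y)$, and $w(x,y)=-\beta_j$ otherwise.
\item If $x$ and $y$ both have color $j$ and $\cout(x)<\cout(y)$, then
$w(x,y)=\gamma_j$ if $\cin(x)<\cin(y)$, and $w(x,y)=\sigma_j$ otherwise.
\item If $r=4$ and the colors of $x$ and $y$ differ by $2$, then $w(x,y)=0$.
\end{enumerate}
Only the order of the coordinates matters. A type is \emph{admissible} if
$\sigma_j\ge0\ge\sigma_{j+2}$ for some $j$. For $r=4$ we also require that
these two inequalities be strict and that all $\alpha_j$ be equal.

This section shows that rings of any admissible type are hard. The plan of the
reduction is the following.
\begin{enumerate}
\item Heavy vertices form a frame. Its order is forced, except inside small
cycles called switches, each of which stores a bit.
\item The cost of inserting a light vertex of color $j$ into the frame is
described by a height function $H_j$. Depending on its state, a switch may
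create a dip in $H_j$.
\item A light vertex settles at the lowest point of an interval of the frame.
If the interval runs from one switch over a hill to another switch at the same
height, the vertex couples their bits.
\item The frame is arranged in rows. A height function that rises along one row
falls along the next, so consecutive rows can be coupled by nested intervals.
This suffices to encode a layered instance.
\item Admissibility lets us choose the spacing of the heights afresh in every
$r$-th row. This keeps all masses polynomial.
\end{enumerate}

\begin{theorem}\label{thm:ring}
For every fixed admissible type, it is $\thtp$-hard to decide whether a given
vertex of a ring of this type is a winner.
\end{theorem}

\begin{proof}
We reduce from the problem of Lemma~\ref{lem:start}. Let $n$ be the number of
variables and edges of $F$. Constants below may depend on the type.

Shift the colors so that $\sigma_0\ge0\ge\sigma_2$, with strict inequalities if
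$r=4$. Put $m_j=\alpha_{j+1}$ if $r=3$, and $m_j=1$ if $r=4$. Then the positive
integer $\kappa=\alpha_jm_jm_{j+1}$ does not depend on $j$. Put
$\rho_j=\sigma_jm_j^2/\kappa$. We construct a ring with masses, where a vertex
of color $j$ and \emph{size} $s$ has mass $sm_j$.

\paragraph{The frame.}
The frame is a sequence of \emph{blocks}. The coordinates of each block lie in
a window of their own, and the windows follow the order of the sequence. There
are two kinds of blocks. An \emph{anchor} is a single vertex. A \emph{switch}
of size $a$ has one vertex of size $a$ in each color, and all its
out-coordinates are smaller than all its in-coordinates.

The definition of a ring gives the following property.
\begin{equation}\label{eq:forward}
\parbox{0.85\textwidth}{If both coordinates of $x$ are smaller than both
coordinates of $y$, then $w(x,y)\ge0$. The inequality is strict if $x$ has
color $j$ and $y$ has color $j+1$.}
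\end{equation}
Thus all arcs between blocks point forward. A switch of size $a$ is a directed
$r$-cycle whose arcs all weigh $\kappa a^2$. A \emph{state} of a switch is one
of its $r$ orderings with exactly one backward arc, that is, a rotation of the
colors $0,\ldots,r-1$. A \emph{configuration} chooses a state for every switch,
and thereby orders the whole frame. A \emph{position} is a prefix of this
order.

For a position $z$, let $S_j(z)$ be the total size of its vertices of color
$j$, and define the \emph{height}
\[
H_j(z)=S_{j+1}(z)-S_{j-1}(z)+\rho_jS_j(z).
\]
Heights at the boundaries of blocks do not depend on the configuration. For a
switch $X$ of size $a$, let the \emph{level} $\lambda_j(X)$ be the smaller of
the values of $H_j$ at the two ends of $X$. Let $\chi_j(X)=1$ if the vertex of
color $j$ is neither first nor last in $X$, and let $\chi_j(X)=0$ otherwise.
Then
\begin{equation}\label{eq:dip}
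\min_{z\text{ in }X}H_j(z)=\lambda_j(X)-a\chi_j(X),
\end{equation}
where the minimum includes both ends of $X$. Indeed, if $\chi_j(X)=1$, the
colors $j-1,j,j+1$ appear consecutively, and the heights relative to the start
are $0,-a,\rho_ja-a,\rho_ja$. If $\chi_j(X)=0$, then color $j$ is at one end
and color $j+1$ precedes color $j-1$, so the minimum is attained at an end. We
also note that $\chi_j(X)+\chi_{j+2}(X)\le1$, with equality in every state if
$r=4$.

Say that a switch $X$ is \emph{$j$-linked} to a later switch $Y$ if the
following two conditions hold.
\begin{enumerate}
\item[(L1)] In every configuration, $H_j\ge\min\{\lambda_j(X),\lambda_j(Y)\}$
at all positions from the end of $X$ to the start of $Y$.
\item[(L2)] One of the two switches has size $1$, and its interval
$[\lambda_j-1,\lambda_j]$ is contained in the interval
$[\lambda_j-a,\lambda_j]$ of the other switch, whose size is $a$.
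\end{enumerate}
In this case the minimum of $H_j$ from the start of $X$ to the end of $Y$ is
\begin{equation}\label{eq:link}
\chi_j(X)\chi_j(Y)+\text{an affine function of }\chi_j(X)\text{ and }\chi_j(Y).
\end{equation}
To see this, suppose by symmetry that $Y$ is the switch of size $1$ in (L2),
and write $x=\lambda_j(X)$ and $y=\lambda_j(Y)$. By (L1) and \eqref{eq:dip} the
minimum is $\min\{x-a\chi_j(X),\,y-\chi_j(Y)\}$. By (L2) this equals
$y-\chi_j(Y)-(y-x+a)\chi_j(X)+\chi_j(X)\chi_j(Y)$.

\paragraph{Cells and rows.}
We group blocks into \emph{cells}. A \emph{single cell} of size $a$ is one
switch of size $a$. A \emph{double cell}, whose size is defined to be $1$,
consists of two switches of size $1$ separated by an anchor of color $-1$ and
size $\rho_0$. Here and below, vertices of size $0$ are omitted. The anchor
cancels the effect of the first switch on $H_0$, so the two switches are
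$0$-linked. Fix an integer constant $C\ge1$ such that, for every $j$, the
values of $H_j$ over all positions and states of a cell of size $a$ lie in an
interval of length $Ca$.

The frame is divided into rows $0,1,2,\ldots$. Row $\ell$ has \emph{exit color}
$-2\ell$ and \emph{entry color} $2-2\ell$, which is the exit color of the
previous row. A row is a sequence of cells of a common size $a$, separated by
sequences of anchors called \emph{ramps}. The \emph{entry level} of a cell is
the level of its first switch in the entry color. Its \emph{exit level} is the
level of its last switch in the exit color.

A ramp lowers the height of the entry color by some $D>0$ and raises the height
of the exit color by some $E>0$. We use two kinds of rows.
\begin{itemize}
\item If $r$ does not divide $\ell$, the row is a \emph{relay row}. Each ramp
is one anchor of color $1-2\ell$, so $D$ and $E$ both equal its size.
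\item If $r$ divides $\ell$, the row is \emph{free}. Its entry color is $2$,
its exit color is $0$, and $D,E$ can be chosen independently. For $r=4$ the
ramp has an anchor of color $0$ and size $E/\rho_0$, and one of color $2$ and
size $D/|\rho_2|$. For $r=3$ it has anchors of colors $0,1,2$, in this order,
of sizes
\[
\frac{E}{1+\rho_0},\qquad \frac{E}{1+\rho_0}+\frac{D}{1-\rho_2},\qquad
\frac{D}{1-\rho_2}.
\]
\end{itemize}
Along any of these ramps, neither of the two heights rises after it has fallen.
Each therefore attains its minimum at an end of the ramp.

For two consecutive cells, call the decrease in entry level their \emph{entry
gap}, and the increase in exit level their \emph{exit gap}. These gaps differ
from $D$ and $E$, respectively, by amounts that depend only on the two cells
and have absolute value at most $2Ca$. Consequently, in a free row we can
prescribe any entry and exit gaps larger than $2Ca$. In a relay row we can
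prescribe any entry gaps larger than $2Ca$, and each exit gap is then within
$4Ca$ of the corresponding entry gap. Finally, before each row $\ell\ge1$ we
insert one anchor, whose color differs by one from the entry color. It lets us
shift all entry levels of the row by any amount, up or down.

All our gaps will exceed $2Ca$. This has the following consequence for every
cell $U$. From the end of $U$ to the end of its row, the height of the exit
color is at least the exit level of $U$. This holds at the end of $U$ by the
definition of level, in later cells by the choice of $C$, and hence on the
ramps. Likewise, from the start of the row to the start of $U$, the height of
the entry color is at least the entry level of $U$. So (L1) holds, in the exit
color of row $\ell$, between the last switch of any cell of row $\ell$ and the
first switch of any cell of row $\ell+1$.

\paragraph{Laying out the instance.}
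Set
\[
g=(4r+3)C,\qquad K=2gn+1,\qquad \Delta=3CK.
\]
Row $2ri$ has a single cell of size $K$ for each variable of $V_i$. It is a
free row, and we set all its entry and exit gaps to $\Delta$. In particular,
the first block of the frame is a switch $X^*$ that represents $v^*$.

Let $e_1,\ldots,e_q$ be the edges between $V_i$ and $V_{i+1}$ from left to
right, where $e_h=u_hv_h$ and $u_h\in V_i$. Let $p_h$ be the rank of $v_h$ in
its layer. As edges do not cross, the ranks of both $u_h$ and $v_h$ are
nondecreasing in $h$. Each of the rows $2ri+1,\ldots,2ri+2r-1$ has one cell of
size $1$ for each of these edges. These are single cells, except that in the
free row $2ri+r$ an edge with positive coefficient gets a double cell.

Even rows list their cells from left to right, and odd rows from right to left.
We choose the levels row by row.
\begin{enumerate}
\item In row $2ri+1$, the entry level of $e_h$ is the exit level of $u_h$ in
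the previous row minus $(q-h)g$. The entry gaps are then at least $g$.
\item In rows $2ri+2,\ldots,2ri+2r-1$, the entry level of $e_h$ equals its exit
level in the previous row.
\item In the free row $2ri+r$, the exit gap between $e_h$ and $e_{h+1}$ is
$\Delta(p_{h+1}-p_h)+g$.
\item In row $2r(i+1)$, the entry level of $v_1$ equals the exit level of $e_1$
in the previous row.
\end{enumerate}
Since consecutive rows run in opposite directions, entry levels decrease along
every row, as required. A run of $r-1$ relay rows changes a gap by at most
$4C(r-1)<g-2C$. So all gaps in the edge rows exceed $2C$, and the prescription
can be carried out.

For each edge $e_h$, form a chain consisting of the switch of $u_h$, all
switches of $e_h$ in order, and the switch of $v_h$. We claim that consecutive
switches of the chain are linked. Inside a double cell we have seen this
already, and between rows only (L2) remains to be checked. For the first pair
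it follows from $0\le(q-h)g\le K-1$. For pairs in two edge rows, the two
intervals coincide. For the last pair, consider row $2ri+2r-1$. There the exit
levels decrease with $h$, and the gap between $e_h$ and $e_{h+1}$ exceeds
$\Delta(p_{h+1}-p_h)$ by a number between $0$ and $2g$. In the next row, the
entry level of $v_{h+1}$ is exactly $\Delta(p_{h+1}-p_h)$ below that of $v_h$.
Thus the exit level of $e_h$ lies below the entry level of $v_h$ by at least
$0$ and at most $2gn=K-1$. This proves the claim.

All gaps are $O(n\Delta)$. Each gap is obtained from integers by adding
constants from a fixed finite set of rationals, or multiples of them by $K$.
Hence all sizes in the frame are polynomially bounded rationals with a constant
common denominator.

\paragraph{Probes.}
A \emph{probe} is a new vertex $t$ with a color $j$, a weight $s(t)>0$ that
will determine its size, and a \emph{span} running from the start of a switch
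$X$ to the end of a switch $Y$, possibly with $X=Y$. We put $\cout(t)$ just
before the window of $X$ and $\cin(t)$ just after the window of $Y$. For a
configuration, define
\[
\Phi=\sum_t s(t)\cdot\min\{H_j(z): z\text{ is in the span of }t\},
\]
where $j$ is the color of $t$. We now choose probes so that $\Phi$ encodes $F$.

Let the \emph{value} $\xi(X)$ of a switch be $\chi_j(X)$, where $j$ is the exit
color of its row. Call a configuration \emph{proper} if
$\chi_{j+2}(X)=1-\xi(X)$ for every switch $X$. Every assignment of values
arises from a proper configuration.

We define a quadratic function $F'$ of the values. It contains the linear terms
of $F$, applied to the switches of the variables. In the chain of an edge $uv$,
one linked pair $X,Y$ receives the term $c_{uv}\xi(X)\xi(Y)$. This is the pair
inside the double cell if $c_{uv}>0$, and the last pair otherwise. Every other
pair of the chain receives the penalty $\Lambda(\xi(X)-\xi(Y))^2$, where the
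integer $\Lambda$ exceeds the sum of the absolute values of the coefficients of
$F$. Every minimizer of $F'$ has zero penalty, and so it restricts to a
minimizer of $F$.

In a proper configuration, the product in \eqref{eq:link} equals
$\xi(X)(1-\xi(Y))$ for a pair in consecutive rows, and $\xi(X)\xi(Y)$ for a
pair in a double cell. These are exactly the signs needed for the products in
$F'$. For each linked pair of a chain we add a probe spanning the pair, in the
color of the link, whose weight is the absolute value of the coefficient of
$\xi(X)\xi(Y)$ in $F'$.

Next we correct the linear terms. By \eqref{eq:dip}, a probe spanning just $X$
adds, up to a constant, any desired negative multiple of $\xi(X)$ if it has the
exit color, and any desired positive multiple if it has the entry color. With
such probes we arrange that $\Phi-F'$ is constant on proper configurations.

Let $\Lambda'$ be a polynomially bounded integer that exceeds the range of the
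current $\Phi$, over all configurations, by at least $1$. On every switch of
size $a$ we add two probes of weight $\Lambda'/a$, one in the entry color and
one in the exit color. Up to a constant they contribute
$-\Lambda'(\chi_j+\chi_{j+2})$, so an improper configuration now loses at least
$1$ against every proper one. Lastly, if $r=4$, we add a probe of color $3$ and
weight $1/K$ on $X^*$. It contributes $-\chi_3(X^*)$ up to a constant, and
$\chi_3(X^*)$ can be chosen independently of $\xi(X^*)=\chi_0(X^*)$.

As $F'$ takes integer values, every configuration with $\Phi<\min\Phi+1$ is
proper, minimizes $F'$, and has $\chi_3(X^*)=1$ if $r=4$. In such a
configuration $X^*$ starts with color $2$ if $\xi(X^*)=1$, and with color $1$
if $\xi(X^*)=0$. Let $x^*$ be the vertex of color $2$ in $X^*$. We conclude:
\begin{equation}\label{eq:answer}
\parbox{0.85\textwidth}{If $\Phi<\min\Phi+1$, then $x^*$ is first in the frame
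if and only if the minimizers of $F$ have $x_{v^*}=1$.}
\end{equation}

\paragraph{Completing the ring.}
Because of ties, the order of the blocks is not yet forced. Between any two
consecutive blocks we therefore insert $2r$ \emph{spacers}. These are vertices
of size $\eta$ and colors $0,\ldots,r-1,0,\ldots,r-1$, in successive new
windows. They are not counted as part of the frame. By \eqref{eq:forward}, each
vertex of a block has a directed path through the spacers to each vertex of the
next block. We give each probe $t$ the size $\delta s(t)$.

The cost of an ordering can now be written as
\[
A+\delta(B_1+B_2)+\delta^2B_3 .
\]
Here $A$ accounts for the arcs without a probe endpoint, and $B_1,B_2,B_3$
account for the arcs that join a probe to the frame, to a spacer, and to
another probe. First choose $\eta$ so that $B_2\le1/3$ in every ordering. Then
choose $\delta$ so that, in every ordering, $\delta B_3\le1/3$ and the cost
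other than $A$ is smaller than the weight of every arc without a probe
endpoint. We can take $1/\eta$ and $1/\delta$ to be polynomially bounded
integers.

The term $A$ is minimum exactly when each switch has one backward arc and no
other arc counted in $A$ is backward. Otherwise it exceeds its minimum by at
least the weight of one such arc. Hence every optimal ordering minimizes $A$,
and because of the spacers it orders the frame according to a configuration.
Conversely, every configuration extends to an ordering that minimizes $A$.

Fix a configuration and a probe $t$ of color $j$. By \eqref{eq:forward}, moving
$t$ from outside its span to the nearer end of the span does not increase
$B_1$. For a frame vertex $x$ inside the span, $w(t,x)$ equals $\alpha_j$,
$-\alpha_{j-1}$ or $\sigma_j$ if $x$ has color $j+1$, $j-1$ or $j$,
respectively, and it is $0$ otherwise. So at a position $z$ of its span, $t$
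contributes $\kappa s(t)H_j(z)$ to $B_1$, plus a constant that does not depend
on the configuration. The probes can be placed independently. Therefore the
least possible $B_1$ for this configuration is $\kappa\Phi$ plus a constant.
Since $0\le B_2+\delta B_3\le2/3$ and $\kappa\ge1$, the configuration of every
optimal ordering satisfies $\Phi<\min\Phi+1$.

If the minimizers of $F$ have $x_{v^*}=0$, then \eqref{eq:answer} shows that
$x^*$ is not a winner. If they have $x_{v^*}=1$, then in an optimal ordering
only probes and spacers can precede $x^*$. None of these has an arc to $x^*$.
This follows from \eqref{eq:forward}, except for the probes whose span contains
$X^*$. Such a probe could have an arc to $x^*$ only if its color were $1$,
because $\sigma_2\le0$, and we placed no probe of color $1$ there. So we can
move $x^*$ to the front without increasing the cost, and $x^*$ is a winner.

Finally, multiply all masses by a common denominator, which makes them
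polynomially bounded integers. Replace each vertex by copies with consecutive
out-coordinates and consecutive in-coordinates, both in the same order. The
result is a ring of the same type. Since $\gamma_j\ge0$, Lemma~\ref{lem:mass}
applies and completes the reduction.
\end{proof}

By \eqref{eq:answer} and the proof of Lemma~\ref{lem:mass}, any one optimal
ordering reveals the answer to the source instance. So in all the hard cases
below, computing an optimal ranking is NP-hard too.

\section{Hardness for a Fixed Electorate}

We now realize rings by spatial elections. Let voter $i$ prefer points with a
smaller value of a function $f_i$, and call two voters \emph{twins} if they
have the same function. Every voter is a twin of itself.

A \emph{pivot cycle} consists of points $z_j$, vectors $a_j,b_j$, and voters
$\pi_j$, for $j\in\Z_r$ with $r\in\{3,4\}$. The points and vectors have
algebraic coordinates, every $f_i$ is twice continuously differentiable near
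every $z_j$, and the following conditions hold.
\begin{enumerate}
\item[(P1)] The voters who are indifferent between $z_j$ and $z_{j+1}$ are
exactly the twins of $\pi_j$. Their number $n_j$ and the margin
$R_j=M(z_j,z_{j+1})$ satisfy $-n_j<R_j\le n_j$.
\item[(P2)] If $r=4$, then no voter is indifferent between $z_j$ and $z_{j+2}$,
and $M(z_j,z_{j+2})=0$.
\item[(P3)] At $z_j$, the derivatives of $f_{\pi_j}$ along $a_j,b_j$ are $1,0$,
and those of $f_{\pi_{j-1}}$ are $0,1$. For no voter are both derivatives zero.
\end{enumerate}
The points $z_j$ will not be candidates, so indifference between them is
harmless.

We associate $a_j$ with the out-coordinate and $b_j$ with the in-coordinate.
The \emph{leading} coordinate is the in-coordinate for $j=0$, and the
out-coordinate for all other $j$. At $z_j$, a voter \emph{uses} the leading
coordinate if its derivative along the associated vector is nonzero, and uses
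the other coordinate otherwise. The voter's \emph{sign} is the sign of its
derivative along the vector of the coordinate it uses. Let $O_j$ and $I_j$ be
the sums of the signs of the voters who use the out-coordinate and the
in-coordinate, respectively. The pivot cycle is \emph{good} if
\begin{equation}\label{eq:type}
\alpha_j=\varphi(R_j+n_j),\quad \beta_j=\varphi(n_j-R_j),\quad
\gamma_j=\varphi(O_j+I_j),\quad \sigma_j=\varphi(O_j-I_j)
\end{equation}
is an admissible type for both choices of $\varphi$. By (P1), we always have
$\alpha_j>0$ and $\beta_j\ge0$. Note also that $\pi_j$ uses the out-coordinate
and $\pi_{j-1}$ uses the in-coordinate, both with positive sign. Hence
$\gamma_j\ge0$ whenever their twins make up at least half of the electorate.

\begin{lemma}\label{lem:pivot}
If the voters have a good pivot cycle, then determining a Slater or Kemeny
winner for these voters is $\thtp$-hard. The same holds if all $f_i$ are twice
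continuously differentiable near a rational point $y$, and the linear functions
$x\mapsto\langle\nabla f_i(y),x\rangle$, restricted to some subspace, have a
good pivot cycle. In both cases the $N$ candidates lie in a fixed bounded
region, and each $f_i$ separates any two of them by at least $1/\poly(N)$.
\end{lemma}

\begin{proof}
Take a ring of type \eqref{eq:type} with $N$ vertices and coordinates
$1,\ldots,2N$. Let $B$ be a large constant multiple of $N$. Put $B_j=B^j$ for
$j=0,\ldots,r-1$, with subscripts read modulo $r$. Place a vertex $x$ of color
$j$ at
\[
z_j+\varepsilon\bigl(B_j\cout(x)\,a_j+B_{j-1}\cin(x)\,b_j\bigr).
\]
We expand each $f_i$ to first order at $z_j$. The error is
$O(\varepsilon^2B^{2r})$, and every first-order difference used below is
$\Omega(\varepsilon)$. Thus an inverse polynomial $\varepsilon$ is small enough.

Consider $x$ of color $j$ and $x'$ of a different color $j'$. A voter who is
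not indifferent between $z_j$ and $z_{j'}$ compares $x$ and $x'$ as it compares
these two points. If $j'=j+1$, then (P3) shows that the first-order value of
$f_{\pi_j}(x)-f_{\pi_j}(x')$ is $\varepsilon B_j(\cout(x)-\cin(x'))$. So the
margin of $x$ over $x'$ is $R_j+n_j$ if $\cout(x)<\cin(x')$, and $R_j-n_j$
otherwise. By (P2), opposite colors are tied when $r=4$.

Within color $j$, the factor multiplying the leading coordinate is at least $B$
times the other factor. So each voter ranks this color by the coordinate it
uses, preferring smaller values if and only if its sign is positive. When
$\cout(x)<\cout(x')$, the margin of $x$ is therefore $O_j+I_j$ if
$\cin(x)<\cin(x')$, and $O_j-I_j$ otherwise.

We have obtained the weights of the ring. All comparisons hold with a gap of
$1/\poly(N)$, so we may round the points to rationals with $O(\log N)$ bits.
Theorem~\ref{thm:ring} gives the first claim. For the second, construct the
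instance for the linear functions and map each candidate $x$ to
$y+\varepsilon'x$. Since
$f_i(y+\varepsilon'x)=f_i(y)+\varepsilon'\langle\nabla f_i(y),x\rangle
+O(\varepsilon'^2)$, an inverse polynomial $\varepsilon'$ preserves all
comparisons, again with inverse polynomial gaps.
\end{proof}

For linear functions, the margin of $x+u$ over $x$ depends only on $u$, and we
denote it by $M(u)$. The next lemma turns a majority triangle into a good pivot
cycle.

\begin{lemma}\label{lem:triangle}
Let $f_1,\ldots,f_k$ be linear functions on a plane, any two of which are equal
or linearly independent. Suppose that $u_0+u_1+u_2=0$, that $M(u_j)>0$ for all
$j$, and that no $f_i(u_j)$ is zero. If all these data are algebraic, then
there is a good pivot cycle with $r=3$.
\end{lemma}

\begin{proof}
The vectors $u_j$ span the plane, since otherwise two of them would point in
opposite directions. As $s$ grows from $0$, the margin $M(u_j-su_{j+1})$ starts
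positive and ends negative. Let $s_j>0$ be the first point across which it
passes from a positive to a nonpositive value, and put $w_j=u_j-s_ju_{j+1}$.
The voters whose functions vanish at $w_j$ are the $n_j$ twins of some voter
$\pi_j$. With $R_j=M(w_j)$, the margins just before and just after $s_j$ are
$R_j+n_j>0$ and $R_j-n_j\le0$.

Put $c_j=1+s_{j-1}+s_{j-1}s_{j-2}>0$. Then
$c_j-s_{j-1}c_{j-1}=1-s_0s_1s_2$ for every $j$, and so $\sum_jc_jw_j=0$. We can
therefore choose points with $z_j-z_{j+1}=c_jw_j$, which satisfy (P1).

In the basis $u_j,u_{j+1}$, the determinant of $w_j$ and $w_{j+1}$ is
$1+s_{j+1}+s_js_{j+1}>0$. Hence the three functions $f_{\pi_j}$ are pairwise
independent. Taking $a_j,b_j$ to be the basis dual to
$f_{\pi_j},f_{\pi_{j-1}}$ gives (P3).

At $z_0$, the vector $b_0$ of the leading coordinate is a multiple of $w_0$. So
the twins of $\pi_0$ use the out-coordinate, and all other voters use the
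in-coordinate. This gives $O_0=n_0$ and $I_0=\pm R_0$. For $j=1,2$, the vector
$a_j$ is a multiple of $w_{j-1}$, which gives $I_j=n_{j-1}$ and
$O_j=\pm R_{j-1}$. Since $|R_j|\le n_j$, we get $\gamma_j\ge0$ for all $j$, and
$\sigma_0\ge0\ge\sigma_2$.
\end{proof}

To find such a triangle we need three majorities whose convex hulls have no
common point. Helly's theorem only provides $d+1$ majorities. We show that
three suffice, with a single exception.

\begin{lemma}\label{lem:helly}
If a finite electorate in $\R^d$ has no total median, then at least one of the
following holds.
\begin{enumerate}
\item[(a)] There are three strict majorities whose convex hulls have no common
point.
\item[(b)] The voters occupy four affinely independent points, with equally
many voters at each.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails. By Helly's theorem in the plane, the image of the
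electorate under any linear map $P:\R^d\to\R^2$ has a total median.

We first find a nonempty open set of maps $P$ for which no projected voter is a
total median. The hyperplanes $(v-v')^\perp$, for distinct voter locations $v$
and $v'$, divide $\R^d$ into open chambers. For $u$ in a chamber, let $\Med(u)$
be the set of locations $v$ such that at most half of the voters lie strictly
on either side of $v$ in direction $u$. This set has one or two elements and
depends only on the chamber.

A location is not a total median, so it can be strictly separated from the hull
of some strict majority. It is thus missing from $\Med$ in some chamber. In
particular $\Med$ is not constant, and there are two chambers with a common
facet on which it differs. Their two sets have at most one common element.
Choose a third chamber whose set avoids that element, if there is one. Take
$u'$ in the relative interior of the common facet and $u''$ in the third
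chamber. The span of $u',u''$ meets all three chambers, and this remains true
when $u',u''$ are perturbed. Now let
$P=(\langle u',\cdot\rangle,\langle u'',\cdot\rangle)$. If $Pv$ were a total
median of the image, then $v$ would belong to $\Med$ in all three chambers,
which is impossible. This gives the desired open set.

Let $\mathcal L$ be the set of lines through two voter locations. Let $Z$
consist of the locations and the intersection points of distinct lines of
$\mathcal L$. We choose $P$ in our open set so that
\begin{enumerate}
\item[(i)] $P$ is injective on the affine hull of any three or fewer points of
$Z$, and
\item[(ii)] the images of three pairwise skew lines of $\mathcal L$ never have
a common point.
\end{enumerate}
This is possible because each requirement fails only on the zero set of a
nonzero polynomial in $P$. For (i) this is clear. For (ii), the polynomial is
the determinant of the equations of the three image lines. To see that it is
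nonzero for pairwise skew lines $L_1,L_2,L_3$, take $a\in L_1$, and take
$b\in L_2$ outside the plane through $a$ and $L_3$. After we project along
$a-b$, the first two lines are distinct and meet in a point that is not on the
third line. A generic further map to $\R^2$ preserves this.

Let $\theta$ be a total median of the image under $P$. It is not a projected
voter. Every line through $\theta$ that avoids the projected voters has exactly
half of them on each side. Rotating such a line shows that opposite rays from
$\theta$ carry equally many voters. So, as in Plott's symmetry condition
\cite{Plott}, the voters can be paired so that $\theta$ is interior to the
image of the segment joining each pair.

Consider the lines spanned by the pairs. If there is only one such line, or if
two distinct ones are coplanar, then (i) gives a point $c$ that lies on all the
segments. (In the second case, the two coplanar segments meet in a point
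$c\in Z$ with $Pc=\theta$, and we apply (i) to $c$ and each other pair.) Every
strict majority contains a pair, so $c$ would be a total median. Hence the
lines are pairwise skew, and by (ii) there are exactly two of them, say $L$ and
$L'$.

The voters on $L$ form two groups $A_1,A_2$ of the same size $a$, with disjoint
hulls. The voters on $L'$ similarly form two groups $B_1,B_2$ of size $b$. Put
$B=B_1\cup B_2$, and assume that $a\ge b$. If $a>b$, then $A_1\cup A_2$,
$A_1\cup B$ and $A_2\cup B$ are strict majorities. As the lines are skew, the
hull of $A_i\cup B$ meets $L$ only in $\conv A_i$. These three majorities would
therefore satisfy (a). So $a=b$.

Suppose that $A_1$ occupies more than one location. Let $x$ be a voter of $A_1$
farthest from $A_2$, and let $x'$ be a voter of $A_1$ at another location.
Consider the strict majorities
\[
\{x\}\cup B,\qquad \{x'\}\cup A_2\cup B_1,\qquad \{x'\}\cup A_2\cup B_2 .
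\]
Some affine function vanishes on $x$ and $L'$ and is positive on $x'$ and
$A_2$. A common point of the three hulls would thus lie in both $\conv B_1$ and
$\conv B_2$, so again (a) would hold. Hence $A_1$ occupies one location. By
symmetry so do $A_2$, $B_1$ and $B_2$, which is (b).
\end{proof}

All our pivot cycles with $r=4$ will have four equally large groups of twins,
with $\pi_j$ in group $j$, and will satisfy
\begin{equation}\label{eq:four}
f_{\pi_j}(z_j)=f_{\pi_j}(z_{j+1})<f_{\pi_j}(z_{j+2})<f_{\pi_j}(z_{j+3})
\qquad(j\in\Z_4).
\end{equation}
In the vote between $z_j$ and $z_{j+1}$, groups $j-1$ and $j-2$ then support
$z_j$, and group $j+1$ supports $z_{j+1}$. In the vote between $z_j$ and
$z_{j+2}$, exactly the groups $j$ and $j-1$ support $z_j$. So (P1) and (P2)
hold, all $\alpha_j$ are equal, and (P3) implies $\gamma_j\ge0$. It will remain
to check (P3) and the signs of the $\sigma_j$.

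\begin{theorem}\label{thm:main}
Fix voters $v_1,\ldots,v_k\in\mathbb Q^d$ with Euclidean preferences. Given
candidates in $\mathbb Q^d$, deciding whether a designated candidate is a
Slater winner is in P if the voters have a total median, and is
$\thtp$-complete otherwise. The same holds for Kemeny winners.
\end{theorem}

\begin{proof}
Suppose that $\theta$ is a total median. If $M(x,x')>0$, then the open
half-space of points closer to $x$ than to $x'$ contains a strict majority, and
so it contains $\theta$. Thus the distance to $\theta$ increases along every
arc. The digraph is acyclic and the problem is in P.

Now suppose that there is no total median, so that $d\ge2$. We take
$f_i(x)=\frac12\|x-v_i\|_2^2$, whose gradient at $y$ is $y-v_i$, and apply
Lemma~\ref{lem:helly}.

In case (a), let $Q_0,Q_1,Q_2$ be the three hulls, and let $y$ minimize
$\sum_j\operatorname{dist}(y,Q_j)^2$. Let $y+u_j$ be the point of $Q_j$ nearest
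to $y$. By minimality $u_0+u_1+u_2=0$, and by convexity
$\langle v-y,u_j\rangle\ge\|u_j\|^2$ for all $v\in Q_j$. The $u_j$ are not all
zero. If one of them were zero, the other two would be nonzero and opposite,
which is impossible because two strict majorities share a voter. Hence, for
each $j$, a strict majority satisfies $\langle y-v_i,u_j\rangle<0$.

These inequalities survive a small perturbation of $y,u_0,u_1$, with
$u_2=-u_0-u_1$. Choose the perturbed data to be rational and generic. Then no
$\langle y-v_i,u_j\rangle$ is zero, and on the span of $u_0,u_1$ the functions
$\langle y-v_i,\cdot\rangle$ of voters at distinct locations are pairwise
independent. Lemmas~\ref{lem:triangle} and~\ref{lem:pivot} give hardness.

In case (b), call the four locations $v_0,\ldots,v_3$, and let $y$ be their
centroid. The four functions $\langle y-v_i,\cdot\rangle$ identify the span of
the vectors $y-v_i$ with the space of vectors in $\R^4$ whose entries sum to
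zero. Under this identification, the voters at $v_i$ minimize entry $i$. Let
$\pi_j$ be a voter at $v_j$. Listing the entries in the order $j,j-1,j-2,j-3$,
put
\[
z_j=(-1,-1,0,2),\qquad a_j=(1,0,-\tfrac12,-\tfrac12),\qquad
b_j=(0,1,-\tfrac12,-\tfrac12).
\]
Then \eqref{eq:four} and (P3) hold. At $z_j$, the groups $j-2$ and $j-3$ use
the leading coordinate with negative sign. If each group has $m$ voters, we get
$(O_0,I_0)=(m,-m)$ and $(O_2,I_2)=(-m,m)$. Thus $\sigma_0>0>\sigma_2$, and
Lemma~\ref{lem:pivot} gives hardness.
\end{proof}

\begin{corollary}\label{cor:three}
For any three fixed non-collinear rational voters in the Euclidean plane,
determining a Slater or Kemeny winner is $\thtp$-complete. This holds even if
every pair of candidates is split two to one and the candidates can be
partitioned into two transitive subtournaments.
\end{corollary}

\begin{proof}
The three sides of the triangle have no common point, so we are in case (a).
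In Lemma~\ref{lem:triangle} we have $n_j=1$, and $R_j$ is even, so $R_j=0$.
Hence all margins between candidates are $\pm1$. The majority agrees with
$\pi_0$ on the union of colors $0$ and $1$, and with $\pi_1$ on color $2$.
\end{proof}

\section{Hardness for $k$ Voters in $\ell_p$}

We now fix only the number of voters, and let their positions be part of the
input. Lemma~\ref{lem:pivot} does not depend on the norm, so our task is to
exhibit good pivot cycles.

\begin{theorem}\label{thm:norms}
Fix integers $k,d\ge1$, and let $p\ge1$ be rational or infinite. For $k$ voters
in $\ell_p^d$, determining a Slater winner is in P if $d=1$, if $k\le2$, or if
$(k,d,p)=(4,2,2)$. In all other cases it is $\thtp$-complete. The same holds
for Kemeny winners.
\end{theorem}

\begin{proof}
For $k\le2$, every arc agrees with the first voter. For $d=1$, all norms
coincide and a median is a total median. Four points in the plane can be split
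into two parts whose hulls meet, by Radon's theorem. Any three of the points
include one of the parts, so a common point of the two hulls is a total median.
(This is a special case of Greenberg's theorem \cite{Greenberg}.) Together with
Theorem~\ref{thm:main}, these observations cover the easy cases.

For $k=4$, $p=2$ and $d\ge3$, hardness is case (b) in the proof of
Theorem~\ref{thm:main}. In the remaining cases we may assume that $d=2$, since
$\ell_p^2$ is a coordinate plane of $\ell_p^d$. We may also assume that $p>1$,
since $(x_1,x_2)\mapsto(x_1+x_2,x_1-x_2)$ is an isometry from $\ell_1^2$ onto
$\ell_\infty^2$. For finite $p$ we take $f_i(x)=\|x-v_i\|_p^p$, which is smooth
wherever both coordinates of $x-v_i$ are nonzero.

\paragraph{Three voters, $1<p<\infty$.}
Place the voters at $(-1,-1)$, $(2,-1)$ and $(-1,2)$. Their gradients at the
origin are $p$ times $(1,1)$, $(-q,1)$ and $(1,-q)$, where $q=2^{p-1}>1$. These
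vectors are pairwise independent, and their combination with the positive
coefficients $q-1,1,1$ is zero. After positive rescaling, the three linear
functions therefore identify the plane with the vectors of $\R^3$ whose entries
sum to zero. The cyclic shifts of $(2,-1,-1)$ satisfy the hypotheses of
Lemma~\ref{lem:triangle}, and Lemma~\ref{lem:pivot} gives hardness.

\paragraph{Four voters, $1<p<\infty$ and $p\ne2$.}
We use a slightly tilted square. For a small rational $t$, put
\[
z_0=(1,t),\qquad z_1=(-t,1),\qquad z_2=-z_0,\qquad z_3=-z_1,
\]
and place voter $\pi_j=j$ at the midpoint of $z_j$ and $z_{j+1}$. Rotation by a
right angle preserves the norm, so it suffices to check \eqref{eq:four} for
$j=0$. The equality holds by construction, and the first inequality holds for
small $t$. For the second, we have
\[
2^p\bigl(f_0(z_3)-f_0(z_2)\bigr)=(1-3t)^p+(3+t)^p-(3-t)^p-(1+3t)^p .
\]
This vanishes at $t=0$, and its derivative there is $2p(3^{p-1}-3)\ne0$. So it
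is positive for all small $t$ of a suitable sign.

For $t=0$, the gradients of the voters $0,1,2,3$ at $z_0$ are positive
multiples of $(1,-1)$, $(q,-1)$, $(q,1)$ and $(1,1)$, where now $q=3^{p-1}>1$.
The first and the last are independent, and the other two are strictly positive
combinations of them. This persists for small $t$, and by symmetry the
analogous statement holds at every $z_j$. So the dual basis $a_j,b_j$ satisfies
(P3), and the voters $j+1$ and $j+2$ use the leading coordinate with positive
sign. We get $(O_2,I_2)=(3,1)$ and $(O_0,I_0)=(1,3)$. Hence
$\sigma_2>0>\sigma_0$, and the pivot cycle is good.

\paragraph{Three or four voters, $p=\infty$.}
Take $f_i(x)=\|x-v_i\|_\infty$, $\pi_j=j$, and the points in the tables below.
Each $f_i$ is affine near each $z_j$. The tables give its value and its
gradient, which is a unit vector along an axis.
\[
\begin{array}{l|ccc}
 & z_0=(0,0) & z_1=(10,0) & z_2=(0,9)\\ \hline
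v_0=(2,9)  & 9\downarrow  & 9\downarrow  & 2\leftarrow\\
v_1=(2,1)  & 2\leftarrow  & 8\rightarrow & 8\uparrow\\
v_2=(10,1) & 10\leftarrow & 1\downarrow  & 10\leftarrow
\end{array}
\]
\[
\begin{array}{l|cccc}
 & z_0=(20,3) & z_1=(1,20) & z_2=(-20,-3) & z_3=(0,-21)\\ \hline
v_0=(10,10)   & 10\rightarrow & 10\uparrow    & 30\leftarrow & 31\downarrow\\
v_1=(-12,10)  & 32\rightarrow & 13\rightarrow & 13\downarrow & 31\downarrow\\
v_2=(-10,-12) & 30\rightarrow & 32\uparrow    & 10\leftarrow & 10\rightarrow\\
v_3=(10,-9)   & 12\uparrow    & 29\uparrow    & 30\leftarrow & 12\downarrow
\end{array}
\]
The first table satisfies (P1) with $n_j=1$ and $R_j=0$, and the second
satisfies \eqref{eq:four}. In each column $j$, the gradients of the voters $j$
and $j-1$ are perpendicular, so their dual basis satisfies (P3). Every other
voter has one of these two gradients. It uses the out-coordinate if its
gradient is that of voter $j$, and the in-coordinate otherwise, always with
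positive sign. The first table thus gives $\sigma_2>0>\sigma_1$, and the second
gives $\sigma_3>0>\sigma_1$. Both pivot cycles are good.

\paragraph{Five or more voters.}
Duplicating every voter does not change the winners, so hardness for three
voters gives hardness for six. It remains to add pairs of voters without
changing any margin. By the last sentence of Lemma~\ref{lem:pivot}, we can
perturb the candidates, keeping all rankings, so that their first coordinates
differ pairwise by at least $1/\poly(N)$. The distance from a candidate $x$ to
$(\pm T,0)$ is $T\mp x_1+O(T^{1-p})$, with no error term if $p=\infty$. For a
polynomially large integer $T$, voters at these two points therefore have
opposite rankings. Adding such pairs to three or six voters gives every
$k\ge5$.
\end{proof}

We assumed that $p$ is rational only in order to compute with coordinates. For
three voters, the rankings produced in Lemma~\ref{lem:pivot} are determined by
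the ring and by finitely many fixed signs, and rational points that realize
them exist for every real $p\ge1$. If the input lists the rankings instead of
the points, three-voter hardness therefore holds in the $\ell_p$ plane for
every real $p\ge1$.

\end{document}
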